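\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{ebsk}[teo]{Conjecture EbS(k)}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{oss}[teo]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\End}{End}

\title[Floris's theorems on effective b-semiampleness]{Short proofs of Floris's theorems on effective b-semiampleness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Prokhorov and Shokurov conjectured that a bounded multiple of the moduli part of an lc-trivial fibration is base-point-free on a birational model of the base. Floris proved that it is enough to check this over curves. She also proved that a numerically trivial moduli part is torsion, and in the klt case she bounded its order in terms of a Betti number. We give simpler proofs of these three theorems. The reduction to curves uses no Hodge theory. The two torsion theorems follow from a single argument based on the residue theorem, which needs neither unipotent reduction nor canonical extensions, and which bounds the order in the lc case as well.
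\end{abstract}

\maketitle

\section{Introduction}

Let $f\colon (X,B)\to Z$ be an lc-trivial fibration, let $F$ be a general fibre, of dimension $d$, and let $r$ be the order of the torsion divisor $(K_X+B)|_F$. The canonical bundle formula
$$K_X+B+\frac1r(\varphi)=f^*(K_Z+B_Z+M_Z)$$
describes $K_X+B$ by means of a rational function $\varphi$ and two divisors on the base. The \emph{discriminant} $B_Z$ accounts for the singular fibres, and the \emph{moduli part} $M_Z$ is expected to behave like the pullback of a polarization from a moduli space. The following conjecture \cite[Conjecture 7.13.3]{PS} makes this expectation precise.

\begin{ebsk}
For all $d$ and $r$ there is a positive integer $m=m(d,r)$ with the following property. If $f\colon(X,B)\to Z$ is an lc-trivial fibration with invariants $d,r$ and $\dim Z=k$, then $mM_{Z'}$ is base-point-free for some birational morphism $Z'\to Z$.
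\end{ebsk}

Prokhorov and Shokurov settled the case $d=1$ in \cite[Theorem 8.1]{PS}. When $B$ is effective over the generic point of $Z$, Bakker, Filipazzi, Mauri and Tsimerman \cite{BFMT} proved that some multiple of $M_{Z'}$ is base-point-free, and Hu, Liu and Shen \cite{HLS} gave a second proof. These works do not bound the multiple in general.

The purpose of this note is to simplify the proofs of the three theorems of Floris \cite[Theorems 1.2--1.4]{Flo}. The first reduces the conjecture to curves.

\begin{teo}\label{reduction}
\textbf{EbS(k)} holds for every $k$ as soon as it holds for $k=1$.
\end{teo}

The second refines a result of Ambro \cite[Theorem 3.5]{Amb05}. Let $E\to F$ be the cyclic cover defined by $r(K_X+B)|_F\sim0$. Write $b_d$ for the $d$-th Betti number and $\phi$ for Euler's function, and set
$$m(b)=\operatorname{lcm}\{n\geq1 \mid \phi(n)\leq b\}.$$

\begin{teo}\label{klt}
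Let $f\colon(X,B)\to Z$ be a klt-trivial fibration with $M_Z\equiv0$. If, for general $F$, the cover $E$ has a non-singular model $E'$ with $b_d(E')=b$, then $m(b)M_Z\sim0$.
\end{teo}

\begin{teo}\label{lc}
If the moduli part of an lc-trivial fibration is numerically trivial, then it is torsion.
\end{teo}

We shall in fact bound the order in Theorem \ref{lc} by $m(b_d(E^\circ))$, for an explicit open subset $E^\circ$ of the cover. We never assume that $B$ is effective or that $Z$ is smooth.

Section 2 contains the definitions and the results that we quote. Theorem \ref{reduction} is proved in Section 3. In Section 4 we prove two known lemmas of Hodge theory, and in Section 5 we prove Theorems \ref{klt} and \ref{lc}.

For Theorem \ref{reduction} we keep Floris's idea of cutting by hyperplanes to show that $|mM_Z|$ has no fixed component. She concludes by means of Ambro's theorem that the moduli part stabilizes on a birational model \cite[Theorem 0.2]{Amb04}, and of its lc version. Both rest on the theory of degenerating Hodge structures. We replace them by the choice of a model on which $h^0(mM)$ is minimal. The torsion case needs no separate treatment.

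The larger simplification concerns Theorems \ref{klt} and \ref{lc}. In \cite{Flo}, following \cite{Amb04,Amb05}, one makes the local monodromies unipotent by a base change, identifies $M_Z$ inside a canonical extension, and proves by a curvature argument that it is flat. A theorem of Deligne then shows that it is torsion. To return to $Z$ with a bound one needs a separate estimate of the denominators of $M_Z$, and the lc case requires variations of mixed Hodge structure. Fujino, Fujisawa and Liu \cite{FFL} follow this method to prove torsion for slc-trivial fibrations. Kawamata \cite{Kaw20} proves torsion in the klt case, without a bound, by using Simpson's theorem on jump loci for the last step; he too starts from unipotent reduction and flatness.

Of these steps we keep only Deligne's theorem. Over a curve, $M_Z$ is the divisor of a multivalued function with unitary monodromy $\chi$, and we have to bound the order of $\chi$. Serre duality and the equality $h^0(K_Z+z)=h^0(K_Z)$ show that a certain cohomology class on the fibre over $z$ extends to $X$. It therefore gives a monodromy eigenvector with character $\chi$, in the klt and lc cases alike. The idea of obtaining flat sections from duality and Hodge theory on the total space goes back to Fujita's study of $f_*\omega_{X/Z}$ \cite{Fuj}. The use of the inequality $\phi(n)\leq b$ is taken from \cite{FM} and \cite{Flo}.

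\section{Notation, definitions and known results}

The ground field is $\C$, and varieties are projective unless they are introduced as quasi-projective or as open subsets. For a $\Q$-divisor $G$, the relation $G\sim0$ means that $G$ is the divisor of a rational function, and $G\equiv0$ means that $G$ is $\Q$-Cartier and numerically trivial. A condition on the general fibre is one that holds for all fibres over a dense open subset.

A pair $(X,B)$ consists of a normal variety and a $\Q$-divisor with $K_X+B$ $\Q$-Cartier. The notions below are defined for an arbitrary pair by pulling $K_X+B$ back to a log resolution. We therefore assume from now on that $X$ is smooth and that $B$ has simple normal crossing (snc) support.

\begin{defi}\label{def}
Let $f\colon X\to Z$ be a surjective morphism with connected fibres onto a normal variety, and let $P$ be the sum of the horizontal components of $B$ with coefficient $1$. Then $f\colon(X,B)\to Z$ is an \emph{lc-trivial fibration} if
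\begin{enumerate}
\item the horizontal components of $B$ have coefficients at most $1$;
\item the sheaf $f_*\cO_X(\lceil -B\rceil+P)$ has rank one;
\item $K_X+B+\frac1r(\varphi)=f^*L$ for a positive integer $r$, a rational function $\varphi$ and a $\Q$-Cartier $\Q$-divisor $L$.
\end{enumerate}
We take $r$ minimal. The fibration is \emph{klt-trivial} if moreover $P=0$.
\end{defi}

\begin{defi}
For a prime divisor $p\subset Z$, let $\gamma_p$ be the largest $t$ such that $(X,B+tf^*p)$ is lc over the generic point of $p$. The \emph{discriminant} and the \emph{moduli part} are
$$B_Z=\sum_p(1-\gamma_p)p,\qquad M_Z=L-K_Z-B_Z.$$
\end{defi}

Another choice of $\varphi$ changes $rM_Z$ by a principal divisor. In \textbf{EbS} we may take $m$ divisible by $r$, so the choice does not matter there. Theorems \ref{klt} and \ref{lc} will be proved for every choice.

Fix a hypersurface section $\Sigma\subset Z$ containing $\Sing Z$, such that $X$ and all intersections of components of $B$ are smooth over $Z\setminus\Sigma$. After blowing up over $\Sigma$, we may and will assume that $\Supp B\cup f^{-1}\Sigma$ is snc. Then $B_Z$ is supported on $\Sigma$, and
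\begin{equation}\label{lct}
\gamma_p=\min_{f(Q)=p}\frac{1-\mult_QB}{\mult_Qf^*p},
\end{equation}
where $Q$ runs over prime divisors of $X$.

Let $\nu\colon Z'\to Z$ be a birational morphism with $Z'$ normal; we call $Z'$ a \emph{model} of $Z$. Resolving $X\dashrightarrow Z'$ and pulling back $K_X+B$, we obtain an lc-trivial fibration over $Z'$ with the same general fibre and the same $\varphi$. We choose canonical divisors compatibly. Since $\nu$ is an isomorphism over the codimension one points of $Z$, the definitions give
\begin{equation}\label{push}
\nu_*M_{Z'}=M_Z.
\end{equation}

\begin{defi}\label{cover}
For a general fibre $F$, let $E$ be the normalization of $F$ in $\C(F)(\sqrt[r]{\varphi|_F})$. Let $D_F$ be the union of the components of $B|_F$ whose coefficient is either $1$ or not an integer. We denote by $E^\circ$ the part of $E$ lying over $F\setminus D_F$.
\end{defi}

The map $E^\circ\to F\setminus D_F$ is \'etale, because $\frac1r(\varphi|_F)$ is integral outside $D_F$. The number $b_d(E^\circ)$ is the same for all general $F$.

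Besides resolution of singularities, Bertini's theorems, Serre duality and the Hodge theory of compact K\"ahler manifolds, we use the following three results. Theorem \ref{reduction} needs only the first.

\begin{teo}[Enriques--Severi--Zariski, {\cite[III.7.8]{Har}}]\label{esz}
If $Z$ is normal of dimension at least $2$ and $\mathcal E$ is locally free, then $H^0(Z,\mathcal E(-n))=H^1(Z,\mathcal E(-n))=0$ for $n\gg0$.
\end{teo}

\begin{teo}[{\cite[Theorem 17]{Kaw81}}]\label{kawcover}
Let $D$ be a reduced snc divisor on a smooth variety $X$, and let $N\geq1$. There is a finite surjective morphism $\rho\colon Y\to X$, with $Y$ smooth, such that $\rho^*D=ND_Y$ for a reduced snc divisor $D_Y$.
\end{teo}

\begin{teo}[{\cite[4.1.2 and 4.2.6]{Del}}]\label{deligne}
Let $S\to T$ be a smooth projective morphism onto a smooth connected quasi-projective variety, and let $\Gamma=\pi_1(T,t)$. Then $H^i(S_t,\C)$ is a semisimple $\Gamma$-module, and its $\Gamma$-invariants form a Hodge substructure.
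\end{teo}

\section{Reduction to curves}

In the next two statements $f\colon(X,B)\to Z$ is an lc-trivial fibration with $\dim Z\geq2$, and $H\subset Z$ is a general hypersurface section. Thus $H$ is a normal variety, and $H\cap\Sing Z$ has codimension at least $2$ in $H$. Any Weil divisor not containing $H$ can therefore be restricted to $H$. If the divisor is effective and non-zero, so is its restriction, because $H$ is ample.

The first statement is \cite[Lemma 3.1]{Flo}, which we reprove for a normal base.

\begin{lem}\label{restr}
Set $X_H=f^{-1}H$. Then $(X_H,B|_{X_H})\to H$ is an lc-trivial fibration, klt-trivial if $f$ is. Its general fibres are general fibres of $f$, and $M_H=M_Z|_H$.
\end{lem}

\begin{proof}
By Bertini's theorem $X_H$ is smooth and transverse to the snc divisor $\Supp B\cup f^{-1}\Sigma$. Conditions (1) and (2) of Definition \ref{def} and the integer $r$ depend only on the general fibre. Take another general $H'\sim H$, and put $K_H=(K_Z+H')|_H$ and $K_{X_H}=(K_X+f^*H')|_{X_H}$. Then (3) holds with $\varphi|_{X_H}$ and $(L+H')|_H$. It remains to check that $B_H=B_Z|_H$.

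Both sides are supported on $\Sigma\cap H$. A component $q$ of $\Sigma\cap H$ lies on a single component $p$ of $\Sigma$, and $H$ is transverse to $p$ at the generic point of $q$. A prime divisor of $X_H$ with image $q$ is a component of $Q\cap X_H$, for some component $Q$ of $f^{-1}\Sigma$. Since $H$ is general, this forces $f(Q)=p$. Conversely, if $f(Q)=p$, then some component of $Q\cap X_H$ has image $q$. By transversality, restriction preserves the two multiplicities in \eqref{lct}. Hence $\gamma_q=\gamma_p$.
\end{proof}

We call a $\Q$-divisor \emph{mobile} if it is integral and its linear system is non-empty and has no fixed component.

\begin{prop}\label{lift}
Fix $m\geq1$ and let $H$ have sufficiently large degree. If $mM_H$ is mobile, so is $mM_Z$. If $mM_H\sim0$, then $mM_Z\sim0$.
\end{prop}

\begin{proof}
Put $G=mM_Z$. As $H$ is general and ample, $G$ has the same coefficients as $G|_H=mM_H$, so $G$ is integral. We claim that
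$$H^0(Z,G)\longrightarrow H^0(H,G|_H)$$
is bijective. If $G$ is Cartier, this is immediate from Theorem \ref{esz}. In general, dualize a presentation of $\cO_Z(-G)$ to get an exact sequence $0\to\cO_Z(G)\to\mathcal E_0\to\mathcal E_1$ with $\mathcal E_0,\mathcal E_1$ locally free. It stays exact on a general $H$. Thus $\cO_Z(G)|_H$ is reflexive, and so equals $\cO_H(G|_H)$. The claim follows because $H^0(Z,\mathcal E_i)=H^0(H,\mathcal E_i|_H)$ by Theorem \ref{esz}.

Consequently $|G|$ is non-empty, and a fixed component of $|G|$ would cut out a fixed divisor of $|G|_H|$. If $G|_H\sim0$, the member of $|G|$ restricts to zero on $H$, and hence is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reduction}]
Let $m=m(d,r)$ be given by \textbf{EbS(1)}. By Proposition \ref{lift} and induction on the dimension of the base, $m$ times the moduli part is mobile for every lc-trivial fibration with invariants $d,r$. Given such a fibration over $Z$, this applies to all models of $Z$.

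Choose a model $Y$ for which the space
$$W=H^0(Y,mM_Y)\subset\C(Z)$$
has the smallest dimension. Let $Z'\to Y$ be a resolution on which the sheaf $W\cdot\cO_{Z'}$ generated by these rational functions is invertible. By \eqref{push} we have $H^0(Z',mM_{Z'})\subset W$, and by minimality equality holds. Since $mM_{Z'}$ is mobile, the inclusion of invertible sheaves
$$W\cdot\cO_{Z'}\subset\cO_{Z'}(mM_{Z'})$$
is an equality in codimension one, and hence everywhere. So $mM_{Z'}$ is base-point-free.
\end{proof}

\begin{oss}
The same argument gives $\cO_{Z''}(mM_{Z''})=W\cdot\cO_{Z''}$ on every model $Z''$ of $Z'$, so $M_{Z''}$ is the pullback of $M_{Z'}$. The theorem therefore also holds if this stabilization is included in the statement of \textbf{EbS}.
\end{oss}

\section{Hodge structures and local systems of rank one}

The two lemmas of this section are known. We include the standard proofs in order to show how little is needed. Sheaves are taken in the classical topology.

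\subsection{Multiplicative functions}

A \emph{multiplicative function} on a smooth variety $X$ is a multivalued function $w$ whose branches differ by constants of modulus one, and which is, locally on $X$, a root of a non-zero meromorphic function. It has a $\Q$-divisor $(w)$. Where $(w)$ is integral, the branches of $w$ are meromorphic and span a unitary local system $\C w$ of rank one.

The next lemma is a special case of Timmerscheidt's degeneration theorem \cite{Tim}. For finite monodromy it is the surjectivity behind the vanishing theorems in \cite{EV} and \cite[Chapter 9]{Kol}.

\begin{lem}\label{surj}
Let $w$ be a multiplicative function on $X$, and let $D$ be a reduced snc divisor outside which $(w)$ is integral. Let $j\colon U=X\setminus D\to X$ be the inclusion and set $G=\lceil-(w)\rceil-D$. Then the inclusion $j_!\C w\subset\cO_X(G)$ induces surjections
$$H^i_c(U,\C w)\longrightarrow H^i(X,\cO_X(G)).$$
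\end{lem}

\begin{proof}
The sections of $\cO_X(G)$ are the meromorphic functions $g$ such that $|g/w|$ is continuous and vanishes on $D$. By Theorem \ref{kawcover}, choose $\rho\colon Y\to X$ such that $\rho^*(w)$ is integral, and define $G_Y$ from $\rho^*w$ and $D_Y$. The description just given shows that pullback and trace of functions define maps
$$\cO_X(G)\to\rho_*\cO_Y(G_Y)\to\cO_X(G).$$
Their composite is multiplication by $\deg\rho$, so the trace is surjective on cohomology. The trace also sends $\rho_*j_!\C\rho^*w$ to $j_!\C w$. We may therefore replace $X$ by $Y$ and assume that $(w)$ is integral.

Now $\mathbb L=\C w$ is a unitary local system on all of $X$, and $\cO_X(G)=\mathbb L\otimes\cO_X(-D)$. Let $D^{(p)}$ be the disjoint union of the $p$-fold intersections of components of $D$, with $D^{(0)}=X$. Tensor with $\mathbb L$ the Mayer--Vietoris resolution
\begin{equation}\label{mv}
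0\to j_!\C_U\to\C_{D^{(0)}}\to\C_{D^{(1)}}\to\C_{D^{(2)}}\to\cdots
\end{equation}
and the analogous resolution of $\cO_X(-D)$ by the sheaves $\cO_{D^{(p)}}$. The map in the statement is then induced by the projection of double complexes of smooth forms
$$\mathcal A^q(D^{(p)},\mathbb L)\longrightarrow\mathcal A^{0,q}(D^{(p)},\mathbb L).$$
The closed forms of type $(0,q)$ make up a double subcomplex of the source. By Hodge theory with unitary coefficients, on each $D^{(p)}$ every Dolbeault class of type $(0,q)$ has a unique closed representative. So this subcomplex maps quasi-isomorphically to the target, which proves the surjectivity.
\end{proof}

\subsection{Characters of the monodromy}

The following lemma and its proof are due to Deligne \cite[4.2.8]{Del}.

\begin{lem}\label{finite}
In the situation of Theorem \ref{deligne}, let $\chi\colon\Gamma\to\C^*$ be a character that occurs as a subquotient of $\cH=H^i(S_t,\C)$. Then $\chi$ has finite order, and the eigenspace $\cH_\chi$ contains the Hodge components of its elements.
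\end{lem}

\begin{proof}
By semisimplicity $\cH_\chi\neq0$, and the equivariant projector onto $\cH_\chi$ is a central idempotent of $\End_\Gamma(\cH)$. This algebra is a Hodge substructure of $\End(\cH)$, by Theorem \ref{deligne} for $S\times_TS$, the K\"unneth formula and Poincar\'e duality. It is therefore normalized by the circle group that acts on $\cH^{p,q}$ by $\lambda^{p-q}$. The circle is connected, so it fixes each of the finitely many central idempotents. Hence it preserves $\cH_\chi$, which proves the second assertion.

The Lefschetz decomposition is $\Gamma$-equivariant. So, after lowering $i$ if necessary, $\cH_\chi$ contains a non-zero primitive class $v$ of pure type. The polarization is $\Gamma$-invariant and $\langle v,\bar v\rangle\neq0$, whence $|\chi|=1$. As $\Gamma$ acts on integral cohomology, the values of $\chi$ are algebraic integers, and every conjugate of $\chi$ under $\operatorname{Aut}(\C)$ also occurs in $\cH$ and has modulus one. By Kronecker's theorem the values are roots of unity. Since $\Gamma$ is finitely generated, $\chi$ has finite order.
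\end{proof}

\section{The case $M_Z\equiv0$}

\subsection{Fibrations over a curve}\label{setup}

Let $f\colon(X,B)\to Z$ be an lc-trivial fibration over a curve, with $\deg M_Z=0$. There is a meromorphic differential $\theta$ on $Z$ with simple poles, residue divisor $M_Z$ and purely imaginary periods. Then $u=\exp\int\theta$ is a multiplicative function with $(u)=M_Z$.

Put $\Delta=B-f^*B_Z$. Let $D$ be the sum of the components of $\Delta$ whose coefficient is either $1$ or not an integer, and let $U=X\setminus D$. Choose a dense open set $Z_0\subset Z\setminus\Sigma$ that avoids the supports of $K_Z$ and $M_Z$, and over which $K_X$ has no vertical component. Over $Z_0$ we have $\frac1r(\varphi)=-K_X-B$. Thus $\sqrt[r]\varphi$ defines a finite \'etale cover
$$\pi\colon V^\circ\to U\cap f^{-1}Z_0.$$
Set $h=f\circ\pi$. After shrinking $Z_0$, we can write $V^\circ$ as the complement of a relative snc divisor in a smooth projective family $V\to Z_0$. In particular $h$ is topologically a fibre bundle.

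Fix a general point $z\in Z_0$ and let $F=f^{-1}(z)$. The fibre of $h$ over $z$ is the variety $E^\circ$ of Definition \ref{cover}, and $V_z$ is a non-singular model of $E$. Let $\eta$ be a rational $d$-form on $F$ with divisor $K_X|_F$, and put
$$\omega=\sqrt[r]\varphi\cdot\eta.$$
As a multivalued form on $F$, it has divisor $-B|_F$. Since $B|_F\leq0$ outside $D$, it is a holomorphic form on $E^\circ$.

The group $\Gamma=\pi_1(Z_0,z)$ acts on the branches of $u$ through a character $\chi$. If $\chi^n=1$, then $u^n$ is a rational function with divisor $nM_Z$. So
\begin{equation}\label{order}
\chi^n=1\quad\Longrightarrow\quad nM_Z\sim0.
\end{equation}
This includes the integrality of $nM_Z$, which is why no separate bound on denominators is needed.

\begin{prop}\label{key}
There is a class $v\in H^d_c(E^\circ,\C)$ on which $\Gamma$ acts through $\chi$, and such that $\int_{E^\circ}v\wedge\omega\neq0$.
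\end{prop}

\begin{proof}
\emph{Step 1. The divisor $A=D-\lceil\Delta\rceil$ is effective, and $f_*\cO_X(A)=\cO_Z$.}
This is a familiar consequence of the definition of $B_Z$; compare \cite[Lemma 5.2]{Amb04}. Let $p\in Z$. By \eqref{lct}, a component $Q$ of $f^*p$ of multiplicity $e_Q$ satisfies
$$\mult_Q\Delta=\mult_QB+\gamma_pe_Q-e_Q\leq1-e_Q,$$
with equality for at least one $Q$. So all coefficients of $\Delta$ are at most $1$, with equality exactly along $P$, and $A=\lceil-\Delta\rceil+P\geq0$. By Definition \ref{def}(2), the local sections of $f_*\cO_X(A)\supset\cO_Z$ are then rational functions on $Z$. They cannot have a pole at $p$, because $\mult_QA=e_Q-1<e_Q$ for some $Q$ over $p$.

\smallskip
\emph{Step 2. For $G=K_X-f^*K_Z-A$, the restriction $H^d(X,G)\to H^d(F,G|_F)$ is surjective.}
Consider the exact sequence
$$H^d(X,G)\to H^d(F,G|_F)\to H^{d+1}(X,G-F)\to H^{d+1}(X,G)\to0.$$
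By Serre duality and Step 1, its last two groups are dual to
\begin{align*}
H^0(X,f^*(K_Z+z)+A)&=H^0(Z,K_Z+z),\\
H^0(X,f^*K_Z+A)&=H^0(Z,K_Z).
\end{align*}
These spaces are equal by the residue theorem. Hence the surjection $H^{d+1}(X,G-F)\to H^{d+1}(X,G)$ is bijective, and Step 2 follows.

\smallskip
\emph{Step 3. Construction of $v$.}
By the canonical bundle formula, the multiplicative function $w=\sqrt[r]\varphi/f^*u$ has divisor
$$(w)=-(K_X-f^*K_Z+\Delta).$$
Thus $(w)$ is integral on $U$, and $\lceil-(w)\rceil-D=G$. Multiplication by $\eta$ identifies $\cO_F(G|_F)$ with the subsheaf $\Omega^d_F(-A|_F)$ of $\Omega^d_F$. We obtain maps
$$H^d_c(U,\C w)\to H^d(X,G)\to H^d(F,G|_F)\to H^d(F,\Omega^d_F)=\C.$$
The first is surjective by Lemma \ref{surj} and the second by Step 2. The third is surjective because $\Omega^d_F/\Omega^d_F(-A|_F)$ is supported in dimension less than $d$. Choose $\alpha\in H^d_c(U,\C w)$ with non-zero image in $\C$.

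Since $\sqrt[r]\varphi$ is single-valued on $V^\circ$, we have $\pi^{-1}\C w\cong h^{-1}\C u^{-1}$. The restrictions of $\alpha$ to the fibres, pulled back by $\pi$, therefore form a global section of the local system
$$R^dh_!\C\otimes\C u^{-1}$$
on $Z_0$. Fix a branch of $u$ at $z$, and write the value of this section at $z$ as $v\otimes u^{-1}$. This value is $\Gamma$-invariant, so $\Gamma$ acts on $v$ through $\chi$.

Finally, represent $\alpha|_F$ by a closed $\C w$-valued form $\beta\otimes w$ with compact support in $F\cap U$. Up to the normalization of the trace, the image of $\alpha$ in $\C$ is $\int_F\beta\wedge w\eta$. Computed on the \'etale cover $E^\circ$, this non-zero integral is a constant multiple of $\int_{E^\circ}v\wedge\omega$.
\end{proof}

\subsection{KLT-trivial fibrations}

\begin{proof}[Proof of Theorem \ref{klt}]
By Lemma \ref{restr} the hypotheses pass, with the same $b$, to a general hypersurface section. By Proposition \ref{lift} for $m=m(b)$ and induction, we may assume that $Z$ is a curve. We use the notation of \S\ref{setup}.

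The coefficients of $B|_F$ are less than $1$, so $\omega$ is square integrable and hence holomorphic on $V_z$. By Proposition \ref{key}, the image of $v$ in $H^d(V_z,\C)$ is a $\chi$-eigenvector whose component of type $(0,d)$ is non-zero. By Lemma \ref{finite}, $\chi$ has finite order $n$ and this component is again a $\chi$-eigenvector. Its conjugate is the class of a non-zero holomorphic $d$-form $\xi$ on $V_z$, and $\Gamma$ acts on this class through $\bar\chi$.

Consider the space of periods
$$\Lambda=\Big\{\int_c\xi\ \Big|\ c\in H_d(V_z,\Q)\Big\}\subset\C.$$
It is non-zero and stable under multiplication by the values of $\bar\chi$. So it is a vector space over the $n$-th cyclotomic field, and $\dim_\Q\Lambda\geq\phi(n)$. On the other hand, $\xi$ is holomorphic on every non-singular model of $E$. It has the same periods on all of them, because a birational morphism of smooth projective varieties is surjective on rational homology. Hence
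$$\phi(n)\leq\dim_\Q\Lambda\leq b_d(E')=b.$$
Thus $n$ divides $m(b)$, and \eqref{order} gives $m(b)M_Z\sim0$.
\end{proof}

\subsection{LC-trivial fibrations}

\begin{proof}[Proof of Theorem \ref{lc}]
Let $b=b_d(E^\circ)$. We prove that $m(b)M_Z\sim0$. Since $b$ depends only on the general fibre, Lemma \ref{restr} and Proposition \ref{lift} again allow us to assume that $Z$ is a curve.

By Proposition \ref{key}, the character $\chi$ occurs in $H^d_c(E^\circ,\C)$. Apply the resolution \eqref{mv} to the relative snc divisor $V\setminus V^\circ$. It shows that $\chi$ is a subquotient of some $H^i(S_z,\C)$, where $S$ is either $V$ or a component of an intersection of boundary divisors. Such an $S$ is smooth and projective over $Z_0$, so $\chi$ has finite order $n$ by Lemma \ref{finite}.

Some element of $\Gamma$ thus acts on $H^d_c(E^\circ,\Q)$ with a primitive $n$-th root of unity as an eigenvalue. This space has dimension $b$ by Poincar\'e duality. Hence $\phi(n)\leq b$, and we conclude by \eqref{order}.
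\end{proof}

\end{document}
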